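# A Haglund–Haiman–Loehr formula for higher rank Macdonald polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bechtloff Weising proved that higher rank nonsymmetric Macdonald polynomials exist for algebraically independent parameters $t,q_1,\dots,q_r$. He conjectured that they have a combinatorial formula generalizing that of Haglund, Haiman and Loehr. We prove this conjecture in every rank. The formula is a cancellation-free sum over non-attacking fillings, and for $r=1$ it is the Haglund–Haiman–Loehr formula term by term. We use it to replace algebraic independence by a necessary and sufficient condition for a weight basis to exist. We also prove the second conjecture of the same paper, on the extended double Dyck path algebra.

## 1. Introduction

### 1.1 Setting

Fix $n\ge2$ and $r\ge1$. Let $\mathbb F=\mathbb Q(t,q_1,q_2,\dots)$ and
$$V=\mathbb F[x_{k,i}^{\pm1}:1\le k\le r,\ 1\le i\le n].$$
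A *shape* is a sequence $\gamma=(\gamma_1,\dots,\gamma_n)$ of vectors $\gamma_i=(\gamma_{i1},\dots,\gamma_{ir})\in\mathbb Z^r$. Put $x^\gamma=\prod x_{k,i}^{\gamma_{ik}}$. For $L\in\mathbb Z^r$ put $q^L=\prod q_k^{L_k}$, and write $L\succ0$ if the last nonzero coordinate of $L$ is positive. The unit vectors are $\mathbf e_k$. The symbol $[P]$ is $1$ if $P$ holds and $0$ otherwise.

Let $s_j^{(k)}$ exchange $x_{k,j}$ and $x_{k,j+1}$, and let $\xi_j^{(k)}=\frac{x_{k,j}}{x_{k,j}-x_{k,j+1}}(1-s_j^{(k)})$. In the rank $r$ polynomial representation of [BW], the double affine Hecke algebra (DAHA) acts on $V$ by $X_i=x_{1,i}$ and
$$T_j=s_j^{(1)}\cdots s_j^{(r)}+(1-t)\sum_{k=1}^r s_j^{(1)}\cdots s_j^{(k-1)}\xi_j^{(k)},\qquad \pi x^\gamma=q^{-\gamma_n}x^{(\gamma_n,\gamma_1,\dots,\gamma_{n-1})}.\tag{1}$$
Put $H_j=tT_j^{-1}=T_j+t-1$. The Cherednik operators are
$$Y_i=T_{i-1}\cdots T_1\,\pi\,H_{n-1}\cdots H_i .$$
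A *weight vector* is a joint eigenvector of the $Y_i$.

### 1.2 Previous results

The main theorem of [BW] gives a unique family of weight vectors $E_{\mu^\bullet}$, indexed by $\mu^\bullet=(\mu^{(1)},\dots,\mu^{(r)})\in(\mathbb Z^n)^r$, with prescribed distinct weights $\alpha_{\mu^\bullet}$ and with
$$E_{\mu,\beta}=\underline x_1^{\mu}\,T_\mu E_\beta(\underline x_2,\dots,\underline x_r)+\sum_{\zeta<\mu}\underline x_1^{\zeta}\,g_\zeta(\underline x_2,\dots,\underline x_r).\tag{2}$$
Here $\underline x_k$ is the $k$-th set of variables, $<$ is the Bruhat order, and $E_\emptyset=1$. The elements $T_\mu$ are defined by $T_{(0,\dots,0)}=1$, by $T_{(\mu_n+1,\mu_1,\dots,\mu_{n-1})}=\pi T_\mu$, and by $T_{s_j\mu}=T_jT_\mu$ when $\mu_j>\mu_{j+1}$. The $g_\zeta$ are not made explicit. The paper [BW] makes two conjectures:

1. The $E_{\mu^\bullet}$ have a combinatorial formula generalizing [HHL, Theorem 3.5.1].
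2. The associated modules over the double Dyck path algebra extend to the algebra $\mathbb B^{\rm ext}$ of [GGS].

For $r=1$, the formula of [HHL] has a permuted-basement version [Al] and further proofs [BoW, GR, CO]. Ram and Yip [RY] gave an alcove walk formula, which Lenart [Le] and Guo and Ram [GR] compressed to fillings. Saied [Sai] extended the alcove walk formula to the polynomials of Sahi, Stokman and Venkateswaran. To my knowledge, both conjectures have remained open for every $r\ge2$.

### 1.3 New results

**Theorem A** (stated in full as Theorem 2.1). *Conjecture 1 holds. Up to an explicit monomial in the parameters,*
$$E_{\mu^\bullet}=\sum_{\sigma}x^\sigma q^{\operatorname{maj}\sigma}t^{\operatorname{coinv}\sigma}\prod_{c:\ \sigma(c)\ne\sigma(c^-)}\frac{1-t}{1-q^{L(c)}t^{A(c)-D(c)}} ,$$
*where $\sigma$ runs over the admissible fillings of a diagram with $r$ storeys.*

The new feature is that a box may be sliced into several cells $c$. This cannot be avoided: one denominator per box does not suffice in higher rank (Corollary 6.3). We also obtain unitriangularity in all $r$ sets of variables, integrality, a product formula for the principal specialization, and a formula for the symmetric polynomials.

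**Theorem B.** *Let $K$ be any field and let $t,q_1,\dots,q_r\in K^\times$ with $t\neq1$. Let $V_K$ be the module defined by (1) over $K$. Then $V_K$ has a basis of weight vectors if and only if*
$$q^Lt^a\ne1\qquad\text{for all }L\succ0\text{ and }1\le a\le n-1.\tag{3}$$
*In that case the formula of Theorem A specializes and gives such a basis.*

For example, the $q_k$ may be equal, or may be roots of unity, if $t$ is transcendental over the field they generate. The case $r=1$ belongs to Cherednik's classical theory.

**Theorem C** (stated in full as Theorem 7.1). *Conjecture 2 holds, and the resulting modules are calibrated.*

The proofs use the intertwiners of Knop, Sahi and Cherednik [Kn, Sa, Ch]. Removing one box at a time and compressing a string of intertwiners is the method of [Le, GR], which [BW] suggested trying.

## 2. The formula

### 2.1 Ranks and weights

For $0\le k\le r$, let $\rho_k(i)$ be the place of $(\gamma_{ik},\dots,\gamma_{i1},i)$ when these $n$ tuples are listed in increasing lexicographic order. Thus $\rho_0=\mathrm{id}$. We call $\rho(i)=\rho_r(i)$ the *rank* of column $i$. Define
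$$\mu^{(k)}_{\rho_{k-1}(i)}=\gamma_{ik},\qquad \alpha_\gamma(i)=q^{-\gamma_i}t^{\,n-\rho(i)}.\tag{4}$$
The first equation is a bijection $\gamma\leftrightarrow\mu^\bullet$.

Under this bijection $\alpha_\gamma=\alpha_{\mu^\bullet}$. Indeed, [BW] defines $\alpha_{\mu^\bullet}=\Psi^{\mu^{(1)}}_{q_1}\cdots\Psi^{\mu^{(r)}}_{q_r}(t^{n-1},\dots,1)$. Here $\Psi_q^\mu$ is the action of the minimal coset representative of $\mu$, with $s_j$ acting by transposition and $\pi$ by $y\mapsto(q^{-1}y_n,y_1,\dots,y_{n-1})$. Induction along a reduced word gives $\Psi_q^\mu(y)_i=q^{-\mu_i}y_{\mathrm{st}_\mu(i)}$, where $\mathrm{st}_\mu(i)$ is the lexicographic place of $(\mu_i,i)$. Now use $\rho_k=\mathrm{st}_{\mu^{(k)}}\circ\rho_{k-1}$.

Until further notice, all $\gamma_{ik}$ are nonnegative.

### 2.2 The diagram

The diagram has $n$ columns and $r$ *storeys*. In storey $k$, column $i$ occupies the positions $(k,j,i)$ with $0\le j\le\gamma_{ik}+1$. Such a position is a *basement* if $j=0$, a *roof* if $j=\gamma_{ik}+1$, and a *box* otherwise.

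Positions are read in the lexicographic order of $(k,j,\rho_{k-1}(i))$. If column $i$ is drawn in place $\rho_{k-1}(i)$, the boxes of storey $k$ form the column diagram of $\mu^{(k)}$. They are read by rows from the bottom, and from left to right in each row. The roofs of storey $k$ are read in the order $\rho_k$. A column is *finished* at a box if its roof in that storey precedes the box.

**Blocks.** List the columns in the order $\rho_k$. Cut the list into maximal runs $B_1,B_2,\dots$ on which the tail $(\gamma_{i,k+1},\dots,\gamma_{ir})$ is constant. These runs are the *$k$-blocks*. Blocks for different $k$ are regarded as different, and there is just one $r$-block. For each $k$-block $B$, the set $\rho(B)$ is an interval, and $\rho$ and $\rho_k$ order $B$ in the same way.

**Cells.** For a box $u$ of storey $k$, let $h\ge1$ be least such that $B_1\cup\dots\cup B_h$ contains all columns finished at $u$. Slice $u$ horizontally into $h$ *cells*. From bottom to top they have *types* $B_h,\dots,B_1$, and they are read in that order.

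Cells, basements and roofs are called *sites*, and $<$ denotes their reading order. The roof of column $i$ in storey $k$ and its basement in storey $k+1$ both have as type the $k$-block containing $i$. We write $v^+$ for the site directly above a non-roof site $v$, and $c^-$ for the site directly below a cell $c$.

Let $c$ be a cell of type $B$ in the box $(k,j,i)$, and take any $d\in B$. Let $m(c)$ be the number of columns of $B$ finished at this box. Put
$$A(c)=\rho(i),\qquad D(c)=\min\rho(B)+m(c)-1,$$
$$L(c)=(\gamma_{ik}-j+1)\,\mathbf e_k+\sum_{l>k}(\gamma_{il}-\gamma_{dl})\,\mathbf e_l,\qquad z_c=q^{L(c)}t^{A(c)-D(c)}.$$
The vector $L(c)$ plays the role of leg $+1$, and $A(c)-D(c)$ that of arm $+1$. Finally, put
$$\nu(\gamma)=\sum_{c:\ A(c)<D(c)}m(c).$$

### 2.3 Fillings

Let $w\in S_n$. A filling $\sigma$ assigns a letter in $\{1,\dots,n\}$ to each non-roof site. It is *admissible with basement $w$* if the following hold.

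* **(F1)** $\sigma(1,0,i)=w(i)$.
* **(F2)** If $v<v'$ are consecutive occurrences of a letter, then $v^+\le v'$, and $v^+$ and $v'$ have the same type.
* **(F3)** For $1\le k<r$, the entries $\sigma(k+1,0,i)$ increase with $i$ on each $k$-block.

The inequality in (F2) is the non-attacking condition.

Each box of storey $k$ contributes $x_{k,a}$ to the monomial $x^\sigma$, where $a$ is the entry of its top cell. The major index is the vector
$$\operatorname{maj}\sigma=\sum_{c:\ \sigma(c)>\sigma(c^-)}L(c)\in\mathbb Z^r.$$

Given a cell $c$ and a letter $e$, let $v$ be the last occurrence of $e$ before $c$.

* If $v^+\ge c$, we say that $e$ is *carried* by the column $i'$ of $v$, and put $\operatorname{rk}_c(e)=\rho(i')$.
* Otherwise $e$ is *stored* in the block $B'$ that is the type of $v^+$, and we put $\operatorname{rk}_c(e)=\min\rho(B')$.

Let $\chi(a,b,e)=[b>a]+[e>b]-[e>a]$. This vanishes if $a=b$. For distinct letters it is $1$ if $(a,b,e)$ is cyclically increasing and $0$ otherwise. Define
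$$\operatorname{coinv}\sigma=\sum_c\sum_{e=1}^n\Big([\operatorname{rk}_c(e)<A(c)]-[\operatorname{rk}_c(e)\le D(c)]\Big)\,\chi\big(\sigma(c^-),\sigma(c),e\big).$$

Let $H_w$ be the product of the $H_j$ along a reduced word for $w$, so that $H_wH_j=H_{ws_j}$ when $w(j)<w(j+1)$. Put
$$N(w,\gamma)=\#\{i<i':\rho(i)<\rho(i'),\ w(i)>w(i')\}.$$

**Theorem 2.1.** *There is a unique $\mathcal E_\gamma\in V$ of weight $\alpha_\gamma$ in which $x^\gamma$ has coefficient $1$. For every $w\in S_n$,*
$$\mathcal E_\gamma^w:=t^{-N(w,\gamma)}H_w\mathcal E_\gamma=\sum_{\sigma}x^\sigma q^{\operatorname{maj}\sigma}t^{\operatorname{coinv}\sigma}\prod_{c:\ \sigma(c)\ne\sigma(c^-)}\frac{1-t}{1-z_c}.\tag{5}$$
*The sum is over the $\prod_c(m(c)+1)$ admissible fillings with basement $w$. The polynomial of [BW] is*
$$E_{\mu^\bullet}=t^{\nu(\gamma)}\Big(\prod_{k<l}q_l^{-\sum_i\gamma_{ik}\gamma_{il}}\Big)\,\mathcal E_\gamma.\tag{6}$$
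*Adding $\mathbf e_k$ to every $\gamma_i$ multiplies $\mathcal E_\gamma$ by $x_{k,1}\cdots x_{k,n}$ and preserves $\nu$. These rules extend $\mathcal E_\gamma$ and $\nu$ to all shapes in $(\mathbb Z^r)^n$, and (6) holds for all of them.*

### 2.4 The case $r=1$

Here there is one block, and each box is one cell. Condition (F2) forbids equal entries in one row, and equal entries in consecutive rows with the lower one strictly to the right. This is the non-attacking condition of [HHL].

Let $c$ be the box in column $i$ and row $j$. Then $L(c)=\mu_i-j+1=l(c)+1$. The ranks strictly between $D(c)$ and $A(c)$ belong to the unfinished columns $i'$ with $(\mu_{i'},i')<(\mu_i,i)$. The letters they carry lie

* in row $j$, for $i'<i$ with $j\le\mu_{i'}\le\mu_i$;
* in row $j-1$, for $i'>i$ with $j-1\le\mu_{i'}<\mu_i$.

These positions form exactly the arm of $c$ in [HHL]. Hence $A(c)-D(c)=a(c)+1$. Stored letters contribute nothing to coinv, so coinv counts the co-inversion triples of [HHL, §3.6]. Thus (5) with $w=\mathrm{id}$ is [HHL, Theorem 3.5.1], term by term.

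### 2.5 An example

Take $\gamma=((0,0),(0,1),(1,0))$, so that $\mu^\bullet=(0,0,1\,|\,0,1,0)$ and $\rho=(1,3,2)$. Write $x_i=x_{1,i}$ and $y_i=x_{2,i}$. The box of storey 1 has two cells, and the box of storey 2 has one. In reading order, their factors $(1-t)/(1-z_c)$ are
$$\kappa_1=\frac{1-t}{1-q_1q_2^{-1}t^{-1}},\qquad \kappa_2=\frac{1-t}{1-q_1t},\qquad \kappa_3=\frac{1-t}{1-q_2t^2}.$$
The eight fillings give
$$\begin{aligned}t^{-1}E_{\mu^\bullet}=\mathcal E_\gamma={}&x_3(y_2+\kappa_3y_1)+\kappa_2x_1(y_2+q_2t\kappa_3y_3)\\&+t^{-1}\kappa_1x_2(y_3+t\kappa_3y_1)+t^{-1}\kappa_1\kappa_2x_1(y_3+\kappa_3y_2).\end{aligned}$$

*Remark on conventions.* We follow the explicit operators (1) and the defining property (2) of [BW]. The example $E_{(0,1,0),(2,1,0)}$ printed there appears to contain a misprint. By (2), its $x_2$-coefficient is
$$T_1\pi E_{(2,1,0)}(y)=ty_1^2y_3+\frac{(1-t)q_2t^2}{1-q_2t^2}\,y_1y_2y_3 .$$
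Formulas (5) and (6) give this coefficient, and they give the $x_1$-coefficient as printed.

## 3. A recursion for weight vectors

Let $V^{\ge k}\subseteq V$ consist of the Laurent polynomials in $\underline x_k,\dots,\underline x_r$. By the construction in [BW], it is a DAHA module with parameter $q_k$ and $X_i=x_{k,i}$. In particular, the $H_j$ satisfy the braid relations and $(H_j-t)(H_j+1)=0$. On $V^{\ge k}$ we have
$$H_jx_{k,j}H_j=tx_{k,j+1},\qquad H_jx_{k,i}=x_{k,i}H_j\quad(i\ne j,j+1).\tag{7}$$

Put
$$\Omega_k=x_{k,1}H_1\cdots H_{n-1}=t^{n-1}x_{k,1}\pi Y_n^{-1},\qquad \tau_j(z)=H_j+\frac{1-t}{1-z}.$$
The operator $\tau_j(z)$ is invertible for $z\ne1,t^{\pm1}$. We use the standard intertwining relations [Ch, Kn, Sa], which hold in any DAHA module.

* **(I1)** On $V^{\ge k}$, $\;Y_{i+1}\Omega_k=\Omega_kY_i$ for $i<n$, and $Y_1\Omega_k=q_k^{-1}\Omega_kY_n$.
* **(I2)** If $f$ has weight $y$ and $z=y_{j+1}/y_j\ne1$, then $\tau_j(z)f$ is zero or has weight $s_jy$.

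We now *define* $\mathcal E_\gamma$ recursively. Section 5 shows that it has the normalization stated in Theorem 2.1. Put $\mathcal E_0=1$. For $\gamma\ne0$, let $k$ be least such that some $\gamma_{ik}>0$. Call the first column with $\gamma_{ik}>0$ *active*, and let $A$ be its rank.

**Rotation.** If column $1$ is active, let $\gamma'=(\gamma_2,\dots,\gamma_n,\gamma_1-\mathbf e_k)$ and put
$$\mathcal E_\gamma=t^{1-A}\,\Omega_k\,\mathcal E_{\gamma'}.\tag{8}$$

**Crossing.** If column $j+1>1$ is active, let $D=\rho(j)$, $Q=q^{\gamma_{j+1}-\gamma_j}$ and $z=Qt^{A-D}$, and put
$$\mathcal E_\gamma=t^{-[A<D]}\,\tau_j(z)\,\mathcal E_{s_j\gamma}.\tag{9}$$

Each step lowers the total degree or moves the active column left, so the recursion terminates.

In both steps *every column keeps its rank*. For a crossing this holds because $\gamma_j\neq\gamma_{j+1}$. For a rotation, all coordinates before the $k$-th vanish, so $\gamma_1\preceq\gamma_i$ is equivalent to $\gamma_1-\mathbf e_k\prec\gamma_i$. The same argument applies to each $\rho_l$ with $l\ge k$.

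**Lemma 3.1.**

1. *The $\mathcal E_\gamma$ form a basis of the polynomial ring, and $\mathcal E_\gamma$ has weight $\alpha_\gamma$. The space $V$ is the direct sum of one-dimensional weight spaces with weights $\alpha_\gamma$, $\gamma\in(\mathbb Z^r)^n$.*
2. *If $\gamma_j=\gamma_{j+1}$, then $H_j\mathcal E_\gamma=t\mathcal E_\gamma$.*
3. *If a linear operator $\epsilon$ satisfies $\epsilon H_j=t\epsilon$, then $\epsilon\mathcal E_{s_j\gamma}\in\mathbb F^\times\epsilon\mathcal E_\gamma$.*

*Proof.* (1) By induction, using (I1) and (I2), $\mathcal E_\gamma$ is a polynomial of multidegree $\sum_i\gamma_i$ and weight $\alpha_\gamma$. It is nonzero because $\Omega_k$ is invertible and the monomial $z$ in (9) involves $q_k$. The weights are distinct, since their $q$-exponents determine $\gamma$. Counting dimensions in each multidegree gives a basis. Multiplication by $x_{k,1}\cdots x_{k,n}$ multiplies weights by $q_k^{-1}$, which gives the statement about $V$.

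(2) Here $\alpha_\gamma(j+1)/\alpha_\gamma(j)=t^{-1}$ and $\tau_j(t^{-1})=H_j-t$. The tuple $s_j\alpha_\gamma$ differs from $\alpha_\gamma$ but has the same $q$-exponents. So it is not a weight of $V$, and (I2) gives $(H_j-t)\mathcal E_\gamma=0$.

(3) We may assume $\gamma_j\ne\gamma_{j+1}$. Let $z=\alpha_\gamma(j+1)/\alpha_\gamma(j)$. Then $\tau_j(z)\mathcal E_\gamma$ is a nonzero multiple of $\mathcal E_{s_j\gamma}$, and $\epsilon\tau_j(z)=\frac{1-tz}{1-z}\epsilon$. ∎

## 4. Three local rules

It is convenient to attach letters to ranks. For $\lambda\in S_n$ put
$$F_\gamma(\lambda)=\mathcal E_\gamma^{\lambda\circ\rho}.$$
Thus the column of rank $s$ holds the letter $\lambda_s$. Since $H_j1=t$, we have $F_0(\lambda)=1$. In the proofs below, $w=\lambda\circ\rho$.

**Lemma 4.1 (symmetry).** *If $\gamma_j=\gamma_{j+1}$, then $F_\gamma(\lambda)$ is unchanged when columns $j$ and $j+1$ exchange letters.*

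*Proof.* Suppose $w(j)<w(j+1)$. The two columns have consecutive ranks, so $N(ws_j,\gamma)=N(w,\gamma)+1$. By Lemma 3.1(2), $H_{ws_j}\mathcal E_\gamma=tH_w\mathcal E_\gamma$. ∎

**Lemma 4.2 (rotation).** *In the situation of (8), $F_\gamma(\lambda)=x_{k,\lambda_A}F_{\gamma'}(\lambda)$.*

*Proof.* Let $a=w(1)=\lambda_A$ and $w'=(w(2),\dots,w(n),w(1))$. Write $H_w=H_{a-1}\cdots H_1H_u$ with $u(1)=1$. The element $H_u$ commutes with $x_{k,1}$. The braid relations give $H_uH_1\cdots H_{n-1}=H_1\cdots H_{n-1}H_{u'}$ with $u'(n)=n$. By (7),
$$H_w\Omega_k=t^{a-1}x_{k,a}H_a\cdots H_{n-1}H_{u'}=t^{a-1}x_{k,a}H_{w'} .$$
So $H_w\mathcal E_\gamma=t^{a-A}x_{k,a}H_{w'}\mathcal E_{\gamma'}$. The power of $t$ cancels, because
$$N(w,\gamma)-N(w',\gamma')=\#\{s>A:\lambda_s<a\}-\#\{s<A:\lambda_s>a\}=a-A.\qquad∎$$

Now take the situation of (9), and suppose $\gamma_{j-m+1}=\dots=\gamma_j$ for some $m\ge1$. These columns have the ranks $I=\{D-m+1,\dots,D\}$. Let $\gamma^*$ be obtained by moving the active column left past all $m$ of them. Put
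$$\varepsilon_s=[s<A]-[s\le D],\qquad g(a,b)=Q^{[b>a]}\;t^{\sum_s\varepsilon_s\chi(a,b,\lambda_s)} .$$
Note that $\sum_s\varepsilon_s=A-D-1$.

**Lemma 4.3 (crossing a run).**
$$F_\gamma(\lambda)=F_{\gamma^*}(\lambda)+\frac{1-t}{1-z}\sum_{s\in I}g(\lambda_A,\lambda_s)\,F_{\gamma^*}\big(\lambda\circ(A\;s)\big).$$

*Proof.* Put $a=\lambda_A=w(j+1)$ and $b=\lambda_D=w(j)$.

**The case $m=1$.** The quadratic relation gives
$$H_w\tau_j(z)=t^{[b>a]}H_{ws_j}+\frac{1-t}{1-z}\,z^{[b>a]}H_w.\tag{10}$$
Apply (10) to $\mathcal E_{s_j\gamma}$ and multiply by $t^{-N(w,\gamma)-[A<D]}$. The left side becomes $F_\gamma(\lambda)$.

For the first term on the right,
$$N(ws_j,s_j\gamma)-N(w,\gamma)=[A<D][a>b]-[D<A][b>a]=[A<D]-[b>a].$$
So that term becomes exactly $F_{s_j\gamma}(\lambda)$.

For the second term, compare $N(w,s_j\gamma)$ with $N(w,\gamma)$. A third column of rank $s$, on either side of the pair, contributes $\varepsilon_s([\lambda_s>b]-[\lambda_s>a])$ to the difference. Let $\Sigma$ be the sum of these contributions over $s\ne A,D$. Then
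$$N(w,s_j\gamma)-N(w,\gamma)=\Sigma+[b>a]\,(2[A<D]-1).$$
So the second term becomes $\frac{1-t}{1-z}Q^{[b>a]}t^{M}F_{s_j\gamma}(\lambda\circ(A\,D))$, where
$$M=\Sigma+(A-D-1)[b>a]+[A<D]\,(2[b>a]-1).$$
Since $\varepsilon_A=\varepsilon_D=-[A<D]$, expanding $\chi$ shows that $M=\sum_s\varepsilon_s\chi(a,b,\lambda_s)$. This proves the case $m=1$.

**The inductive step.** We use two properties of $g$. First, $\varepsilon_s$ is constant on $I\cup\{A\}$. So the function $g$ is unchanged when the letters at those ranks are permuted. Second, the identity $\chi(a,b,e)+\chi(b,b',e)-\chi(a,b',e)=\chi(a,b,b')$ gives
$$g(a,b)\,g(b,b')=g(a,b')\,(z/t)^{\chi(a,b,b')}.\tag{11}$$

Cross the column of rank $D$ by the case $m=1$. Then cross the other $m-1$ columns by induction. In this second step $D$ is replaced by $D-1$. Hence $z$ is replaced by $tz$, and $g(\cdot,\cdot)$ by $g(\cdot,\cdot)\,t^{\chi(\cdot,\cdot,e)}$, where $e$ is the letter then held at rank $D$.

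By Lemma 4.1, each resulting value of $F_{\gamma^*}$ depends only on the final letter at rank $A$. The final letter $a$ has coefficient $1$, and the final letter $b$ has coefficient $\frac{1-t}{1-z}g(a,b)$.

Any other final letter $b'$ arises in two ways, according to whether the first crossing exchanged letters. Put $\theta=\chi(a,b,b')\in\{0,1\}$. Then $\chi(a,b',b)=1-\theta$ and $\chi(b,b',a)=\theta$. By (11), the coefficient is
$$\frac{1-t}{1-tz}\Big(g(a,b')\,t^{1-\theta}+\frac{1-t}{1-z}\,g(a,b)\,g(b,b')\,t^{\theta}\Big)=\frac{1-t}{1-tz}\,g(a,b')\Big(t^{1-\theta}+\frac{(1-t)z^\theta}{1-z}\Big).$$
For both values of $\theta$, the last bracket equals $\frac{1-tz}{1-z}$. So the coefficient is $\frac{1-t}{1-z}g(a,b')$, as required. ∎

## 5. Proof of Theorem 2.1

### 5.1 Reading a filling

Build a filling site by site in reading order. Within a storey, (F2) amounts to the following rules.

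* At a cell $c$ of type $B$ in column $i$, either $\sigma(c)=\sigma(c^-)$, or $\sigma(c)$ is a letter stored in $B$. In the second case column $i$ now carries $\sigma(c)$, and $\sigma(c^-)$ becomes stored in $B$.
* At a roof, the letter carried by the column becomes stored in that column's block.

By induction, each unfinished column carries one letter, and each block stores as many letters as it has finished columns. At the end of the storey, each block $B$ stores $|B|$ letters. By (F2) and (F3), these form the next basement on $B$, in increasing order.

There are therefore $m(c)+1$ choices at each cell $c$, and no other choices.

### 5.2 Proof of (5)

Run the recursion, letting each column keep its original label. We claim that when the box $(k,j,i)$ is about to be read, the current shape lists

1. the finished columns, in the order $\rho_k$;
2. then the unfinished columns, in the order of their next unread positions, beginning with $i$.

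Moreover, each column has zeros in the coordinates before $k$. Its $k$-th coordinate is its number of unread boxes in storey $k$, and its later coordinates are unchanged.

At the start of storey $k$, this description says that the columns are in the order $\rho_{k-1}$. Reading a roof does not change the list. When a box of column $i$ is read, column $i$ is active. It crosses all finished columns and then rotates to the end of the list. Its next position $(k,j+1,i)$ follows those of all other unfinished columns, so the description is preserved. At the end of the storey the order is $\rho_k$. This proves the claim.

Now fix a box. The finished columns of each block form a run of equal vectors. The active column meets these runs in the order in which the cells of the box are read. For the run belonging to the cell $c$, the data of Lemma 4.3 are
$$m=m(c),\qquad A=A(c),\qquad D=D(c),\qquad Q=q^{L(c)}.$$
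If $m(c)=0$, there is nothing to cross and the entry of $c$ is forced.

To a partial filling attach $\lambda$ as follows. Each unfinished column holds the letter it carries. The finished columns of a block hold the letters stored there, in any order. By Lemma 4.1 this order is irrelevant.

The $m(c)+1$ terms of Lemma 4.3 now correspond to the choices for $\sigma(c)$ in §5.1. The ranks of the finished columns of any block $B'$ form an interval starting at $\min\rho(B')$. This interval does not contain $A$, and it does not contain both $D$ and $D+1$. So $\varepsilon_s$ is constant on it, and $\operatorname{rk}_c$ computes the exponent of $t$ in $g$ correctly. Hence the coefficient in Lemma 4.3 is exactly the contribution of $c$ to (5).

After the top cell, Lemma 4.2 contributes the variable of the box. Between storeys, Lemma 4.1 permits the reordering (F3). The process ends with $F_0=1$. This proves (5).

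### 5.3 Unitriangularity

Put $S(\gamma)=(S_1,\dots,S_r)$, where $S_k(\gamma)=\sum_i\sum_{j=1}^{\gamma_{ik}}(nj+\rho_{k-1}(i))$.

**Proposition 5.1.** *The difference $\mathcal E_\gamma-x^\gamma$ is a combination of monomials $x^\delta$ with $S(\delta)$ lexicographically smaller than $S(\gamma)$.*

*Proof.* Take $w=\mathrm{id}$. Call $c$ a *change* if $\sigma(c)\ne\sigma(c^-)$. The filling with no changes has $i$ throughout column $i$, and it contributes $x^\gamma$.

Let $\sigma$ have its first change in storey $k$, and write $x^\sigma=x^\delta$. Then $\delta$ and $\gamma$ agree in the coordinates before $k$. So they have the same $S_1,\dots,S_{k-1}$ and the same $\rho_{k-1}$. Also $\sigma(k,0,i)=i$.

Give the position $(k,j,i)$ the number $nj+\rho_{k-1}(i)$. By (F2), two occurrences of a letter among the basements and top cells of storey $k$ have numbers differing by at least $n$. So the $j$-th top cell containing $i$ has number at least $nj+\rho_{k-1}(i)$. Summing over all top cells gives $S_k(\gamma)\ge S_k(\delta)$. Equality forces every top cell of column $i$ to contain $i$, for all $i$.

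But the first change, say in column $i$, stores the letter $i$ in the type of that cell. The higher cells of the same box have other types, so its top cell does not contain $i$. Hence the inequality is strict. ∎

Together with Lemma 3.1(1), this proves the first sentence of Theorem 2.1.

### 5.4 Proof of (6)

Write $E_\gamma=E_{\mu^\bullet}$. We claim that, in the situations of (8) and (9) respectively,
$$E_\gamma=q_k^{\gamma_{1k}-1}x_{k,1}\pi E_{\gamma'},\qquad E_\gamma=\tau_j(z)E_{s_j\gamma}.\tag{12}$$
Since $0$ is Bruhat-minimal, (2) gives $E_{0,\beta}=E_\beta$. So we may assume $k=1$. Write $\mu^\bullet=(\mu,\beta)$. Neither step changes $\beta$, because the columns keep their values of $\rho_1,\dots,\rho_r$. In each equation both sides have weight $\alpha_\gamma$, so it suffices to compare the coefficients of $\underline x_1^\mu$.

For the rotation, this comparison is the defining rule for $T_\mu$.

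For the crossing, put $\eta=s_j\mu$, so that $\mu_j<\mu_{j+1}$ and $\eta<\mu$. Write $T_j=s_j^{(1)}T_j'+(1-t)\xi_j^{(1)}$, where $T_j'$ acts on $\underline x_2,\dots,\underline x_r$. The monomial $\underline x_1^\mu$ occurs in $\xi_j^{(1)}\underline x_1^\zeta$ only if $\mu$ lies strictly inside the segment from $\zeta$ to $s_j\zeta$. This forces $\mu<\zeta$, which is impossible for $\zeta\le\eta$. So the coefficient of $\underline x_1^\mu$ on the right is $T'_jT_\eta E_\beta=T_\mu E_\beta$. This proves (12).

Using the $Y_n$-eigenvalue of $\mathcal E_{\gamma'}$, rewrite (8) as
$$\mathcal E_\gamma=q^{\gamma_1-\mathbf e_k}x_{k,1}\pi\,\mathcal E_{\gamma'}.$$
Now compare with (12). Each box of column $i$ in storey $k$ contributes $\prod_{l>k}q_l^{-\gamma_{il}}$ to $E_\gamma/\mathcal E_\gamma$, and each crossing contributes $t^{[A<D]}$. This gives (6) for nonnegative shapes.

Adding $\mathbf e_k$ to every $\gamma_i$ inserts a full bottom row of forced cells in storey $k$, and changes nothing else. This proves the shift rules for $\mathcal E_\gamma$ and $\nu$.

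Finally, let $\gamma$ be any shape, let $d=\sum_i\gamma_i$, and let $\omega=(1,\dots,1)$. We have $T_{\mu+\omega}=\pi^nT_\mu$ and $T_\mu\,\underline x_k^\omega=q_k^{-|\mu|}\underline x_k^\omega\,T_\mu$. Also, $\pi^n$ acts in multidegree $d$ by $q^{-d}$. By (2) and induction on $r$, the shift multiplies $E_\gamma$ by
$$\underline x_k^\omega\;q_k^{-\sum_{l<k}d_l}\prod_{l>k}q_l^{-d_l}.$$
The right side of (6) changes by the same factor. So (6) holds for all shapes, and Theorem 2.1 is proved. ∎

## 6. Consequences

Let $R=\mathbb Z[t^{\pm1},q_1^{\pm1},\dots,q_r^{\pm1}]$.

**Corollary 6.1.** *The polynomial $\prod_{m(c)\ge1}(1-z_c)\cdot E_{\mu^\bullet}$ has coefficients in $R$. The sum (5) is cancellation-free: a monomial occurs in $\mathcal E^w_\gamma$ if and only if it is $x^\sigma$ for an admissible $\sigma$.*

*Proof.* The first statement follows from (5) and (6). The first nonzero coordinate of each $L(c)$ is positive. So for real parameters $0<t<1$ and $0<q_1\ll\dots\ll q_r\ll1$, every $z_c$ lies in $(0,1)$. Every term of (5) then has a positive coefficient. ∎

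**Proof of Theorem B.** The $Y_i$ have matrix entries in $R$.

Assume (3). If $m(c)\ge1$, then $L(c)$ is the difference of two distinct vectors in an intermediate shape, whose ranks are $A(c)$ and $D(c)$. So $z_c$ or $z_c^{-1}$ is one of the monomials in (3). Therefore (5) specializes to $K$, and so do the equations $Y_i\mathcal E_\gamma=\alpha_\gamma(i)\mathcal E_\gamma$. By Proposition 5.1, the specialized polynomials form a basis in each multidegree of the polynomial ring. Their shifts form a basis of $V_K$.

Conversely, suppose $q^Lt^a=1$ with $L\succ0$ and $1\le a\le n-1$. Put $j=n-a$. Choose a nonnegative shape with $\gamma_j=b+L$ and all other entries equal to a common vector $b$. Then $\rho(j)=n$ and $\rho(j+1)=j$. So $\alpha_\gamma(j)$ and $\alpha_\gamma(j+1)$ specialize to the same $y\in K^\times$.

Consider the map $f\mapsto((Y_i-\alpha_\gamma(i))f)_i$ on polynomials of multidegree $\sum_i\gamma_i$. It has a nonzero kernel over $\mathbb F$, so all its maximal minors vanish in $R$. Hence it has a kernel vector $f\neq0$ over $K$.

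The definition of the $Y_i$ gives $Y_{j+1}H_j=(H_j+1-t)Y_j$. Therefore
$$(Y_{j+1}-y)H_jf=(1-t)\,y\,f\ne0,\qquad (Y_{j+1}-y)f=0 .$$
So $Y_{j+1}$ is not diagonalizable. ∎

**Proposition 6.2.** *Let $\operatorname{ev}$ be the substitution $x_{k,i}=t^{i-1}$ for all $k,i$, and let $|\gamma_i|=\sum_k\gamma_{ik}$. Then*
$$\operatorname{ev}\mathcal E_\gamma=t^{\sum_i(n-\rho(i))|\gamma_i|-\nu(\gamma)}\prod_c\frac{1-t^{m(c)}z_c}{1-z_c}.$$

*Proof.* Under $\operatorname{ev}$, the factor $(1-t)x_{k,j}/(x_{k,j}-x_{k,j+1})$ becomes $1$. So the sum in (1) telescopes, giving $\operatorname{ev}\circ T_j=\operatorname{ev}$ and $\operatorname{ev}\circ H_j=t\operatorname{ev}$.

A rotation therefore contributes $t^{n-A}$, and a crossing contributes $t^{-[A<D]}\frac{1-tz}{1-z}$. The crossings belonging to $c$ have $z=z_c,tz_c,\dots,t^{m(c)-1}z_c$, and their factors telescope. ∎

**Corollary 6.3.** *One binomial denominator per box does not suffice in higher rank. For $r=n$ and $\gamma=(\mathbf e_n,\dots,\mathbf e_1)$ there are $n$ boxes, but the least number of nonzero factors $1-q^Lt^a$ needed to clear the denominators of $\mathcal E_\gamma$ is $\binom n2$. Formula (5) attains this number.*

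*Proof.* The cells with $m(c)\ge1$ are indexed by pairs $k<l$. They have $m(c)=1$ and $z_c=q_kq_l^{-1}t^{k-l}$. The elements $1-z_c$ are pairwise non-associate primes of $R$, and none cancels in Proposition 6.2.

The prime $1-z_c$ divides $1-q^Lt^a$ only if $q^Lt^a$ is a power of $z_c$. So each nonzero binomial clears at most one of these primes. Corollary 6.1 gives the upper bound. ∎

By the same argument, the rank two example of §2.5 needs three denominators for its two boxes.

The symmetric higher rank polynomials of [BW] are scalar multiples of the Hecke symmetrizations $\sum_{w\in S_n}H_wE_{\mu^\bullet}$.

**Corollary 6.4.** *Rearrange the shape of $\mu^\bullet$ so that $\gamma_1\succeq\dots\succeq\gamma_n$. The Hecke symmetrization of $E_{\mu^\bullet}$ is a nonzero multiple of $\sum_w\mathcal E^w_\gamma$, summed over all $w$ with $w(i)<w(i+1)$ whenever $\gamma_i=\gamma_{i+1}$. So (5) also gives a formula for the symmetric polynomials.*

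*Proof.* By Lemma 3.1(3), rearranging changes the symmetrization by a nonzero scalar. The listed $w$ are the minimal coset representatives for the stabilizer of $\gamma$, and they have $N(w,\gamma)=0$. By Lemma 3.1(2), the sum over the stabilizer acts on $\mathcal E_\gamma$ by a nonzero scalar. ∎

## 7. The extended double Dyck path algebra

We recall the modules of [BW, §6], which are built by the method of [BW2]. Let $V_{n,+}$ be the polynomial part of $V$. In this section $0\le k\le n$, and $\epsilon_k$ is the Hecke idempotent on which $T_{k+1},\dots,T_{n-1}$ act by $1$. Put
$$L_k^{(n)}=x_{1,1}\cdots x_{1,k}\,\epsilon_kV_{n,+}.$$
On $L_k^{(n)}$ the generators of the double Dyck path algebra $\mathbb B$ act as follows:

* $T_i$ acts as before, for $i<k$;
* $z_i=q_1Y_i$, for $i\le k$;
* $d_+=x_{1,1}H_1\cdots H_k$, for $k<n$;
* $d_-$ acts by an element of the finite Hecke algebra.

With the operators (1), the parameters $(q,t)$ of [BW2] become $(t,q_1^{-1})$. This is the algebra denoted $\mathbb B_{t,q_1}$ in [BW].

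Let $\Pi_i:V_{n+1,+}\to V_{n,+}$ set $x_{l,i}=0$ for all $l$ and renumber the remaining variables. By [BW, BW2], the graded inverse limits $\mathcal L_k^{(r)}=\varprojlim L_k^{(n)}$ along the maps $\Pi_{n+1}$ form a $\mathbb B$-module $\mathcal L^{(r)}_\bullet$. The inclusions of polynomial rings give the universal module $\mathcal U_\bullet=\varinjlim_r\mathcal L_\bullet^{(r)}$.

The algebra $\mathbb B^{\rm ext}$ of [GGS] adjoins commuting elements $\Delta_{p_m}$, $m\ge1$, subject to
$$[\Delta_{p_m},T_i]=[\Delta_{p_m},z_i]=[\Delta_{p_m},d_-]=0,\qquad[\Delta_{p_m},d_+]=z_1^md_+.\tag{13}$$
Here brackets denote commutators. A module is *calibrated* if, for each $k$, the $z_i$ and $\Delta_{p_m}$ are simultaneously diagonalizable with simple joint spectrum, and the $z_i$ have nonzero eigenvalues.

**Theorem 7.1.** *The operators*
$$\Delta_m^{(n)}=\frac{q_1^m}{1-q_1^m}\sum_{i=1}^n\big(Y_i^m-t^{m(i-1)}\big)$$
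*pass to the limit and make every $\mathcal L_\bullet^{(r)}$, and also $\mathcal U_\bullet$, a calibrated $\mathbb B^{\rm ext}$-module.*

*Proof.* **Eigenvectors.** Symmetric polynomials in the $Y_i$ are central in the affine Hecke algebra. So the $\Delta_m^{(n)}$ commute with each other and with $T_i$, $z_i$, $d_-$ and $\epsilon_k$.

We have $x_{1,1}\cdots x_{1,k}V_{n,+}=(x_{1,1}\pi)^kV_{n,+}$. By (8), $L_k^{(n)}$ is therefore spanned by the vectors $\epsilon_k\mathcal E_\gamma$ with $\gamma_{11},\dots,\gamma_{k1}\ge1$. On such a vector, $z_i$ and $\Delta_m^{(n)}$ act by the scalars
$$q_1\alpha_\gamma(i)\qquad\text{and}\qquad\frac{q_1^m}{1-q_1^m}\sum_i(q^{-m\gamma_i}-1)\,t^{m(n-\rho(i))}.\tag{14}$$
In particular, $\Delta_m^{(n)}$ preserves $L_k^{(n)}$.

**The relation with $d_+$.** On $L_k^{(n)}$ we have $d_+=t^{k+1-n}\Omega_1$. By (I1),
$$\Big[\sum_iY_i^m,\ \Omega_1\Big]=Y_1^m\Omega_1-\Omega_1Y_n^m=(1-q_1^m)\,Y_1^m\Omega_1.$$
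This gives the last relation of (13).

**Stability.** Each summand of (1) containing $\xi_i^{(l)}$ has image divisible by $x_{l,i}$. So $\Pi_iT_i=\Pi_{i+1}$, and hence $\Pi_{i+1}H_i=t\,\Pi_i$. Directly from (1), we also have
$$\Pi_1\pi=\Pi_{n+1},\qquad \Pi_2\pi=\pi\Pi_1,\qquad \Pi_1T_{j+1}=T_j\Pi_1.$$
Substituting these in the definition of the $Y_i$ gives
$$\Pi_1Y_1=t^n\Pi_1,\qquad \Pi_1Y_{i+1}=Y_i\Pi_1.$$
Thus $\Pi_1\Delta_m^{(n+1)}=\Delta_m^{(n)}\Pi_1$. Since $\Pi_{n+1}=\Pi_1T_1\cdots T_n$, centrality gives the same identity for $\Pi_{n+1}$.

So $\Delta_{p_m}=\varprojlim\Delta_m^{(n)}$ exists and satisfies (13). The inclusions from rank $r$ to rank $r+1$ commute with $T_j$ and $\pi$, hence with $\Delta_m^{(n)}$. The action therefore extends to $\mathcal U_\bullet$.

**Calibration.** The eigenvalues (14) determine $\gamma_1,\dots,\gamma_k$. Setting $t=1$ in the eigenvalue of $\Delta_1^{(n)}$ shows that they also determine the multiset of nonzero $\gamma_i$. By Lemma 3.1(3), these data determine $\epsilon_k\mathcal E_\gamma$ up to a scalar. So the joint eigenspaces of $L_k^{(n)}$ have dimension at most one.

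The zero columns have the lowest ranks, so (14) depends only on the sequence of nonzero columns. Hence in each degree the joint eigenvalues lie in a finite set independent of $n$. In that degree, the inverse limit is the direct sum of the inverse limits of the joint eigenspaces, each of dimension at most one. Different degrees have different joint eigenvalues, and the eigenvalues of the $z_i$ are nonzero.

Thus $\mathcal L_\bullet^{(r)}$ is calibrated, and so is the increasing union $\mathcal U_\bullet$. ∎

## References

[Al] P. Alexandersson, *Non-symmetric Macdonald polynomials and Demazure–Lusztig operators*, Sém. Lothar. Combin. 76 (2019), B76d.

[BW] M. Bechtloff Weising, *Higher rank Macdonald polynomials*, Sém. Lothar. Combin. 93B (2025), Art. 125; arXiv:2502.10965.

[BW2] M. Bechtloff Weising, *Double Dyck path algebra representations from DAHA*, arXiv:2402.02843.

[BoW] A. Borodin and M. Wheeler, *Nonsymmetric Macdonald polynomials via integrable vertex models*, arXiv:1904.06804.

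[Ch] I. Cherednik, *Intertwining operators of double affine Hecke algebras*, Selecta Math. 3 (1997); arXiv:q-alg/9605014.

[CO] Y. Cho and J. Oh, *Haglund–Haiman–Loehr formula via Carlsson–Mellit algebra*, arXiv:2609.03840.

[GGS] N. González, E. Gorsky and J. Simental, *Calibrated representations of the double Dyck path algebra*, arXiv:2311.17653.

[GR] W. Guo and A. Ram, *Comparing formulas for type $GL_n$ Macdonald polynomials*, Algebr. Comb. 5 (2022), 849–883.

[HHL] J. Haglund, M. Haiman and N. Loehr, *A combinatorial formula for nonsymmetric Macdonald polynomials*, Amer. J. Math. 130 (2008), 359–383.

[Kn] F. Knop, *Integrality of two variable Kostka functions*, J. Reine Angew. Math. 482 (1997).

[Le] C. Lenart, *On combinatorial formulas for Macdonald polynomials*, Adv. Math. 220 (2009); arXiv:0804.4716.

[RY] A. Ram and M. Yip, *A combinatorial formula for Macdonald polynomials*, Adv. Math. 226 (2011); arXiv:0803.1146.

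[Sa] S. Sahi, *Interpolation, integrality, and a generalization of Macdonald's polynomials*, Int. Math. Res. Not. (1996).

[Sai] J. Saied, *A combinatorial formula for Sahi, Stokman, and Venkateswaran's generalization of Macdonald polynomials*, arXiv:2006.15086.
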